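\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title{The van der Corput property of quadratic bracket polynomials}
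\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every real $\beta\notin\Z$ the sequence $(n\lfloor n\beta\rfloor)_{n\in\N}$ has the van der Corput property with a power saving whose exponent is absolute. A power saving was known when $\beta$ and $\beta^2$ are irrational and non-Liouville, which left out $\beta=\sqrt2$. For a large class of quadratic bracket polynomials with algebraic frequencies we give a local criterion that decides whether the sequence is intersective and whether a power saving holds. For instance, the power saving for $n\lfloor n\sqrt2\rfloor$ is lost if the floor is replaced by the nearest integer. The proofs build on the circle method of Neale and Daskalakis, whose major arcs are centred at the numbers $(a+b\sqrt k)/q$.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines when the van der Corput property holds with a power saving for two families of quadratic bracket polynomials, see Theorems~\ref{Main} and~\ref{Tri}. We start with some background.

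\subsection{Introductory remarks}
For $g\colon\N\to\Z$ let $S_g(N)\coloneqq\{|g(n)|:n\in\N\}\cap[1,N]$. The \emph{van der Corput constant} $\gamma_g(N)$ is the infimum of $a_0$ over all cosine polynomials with real coefficients such that
\begin{equation}\label{witness}
T(\xi)=a_0+\sum_{h\in S_g(N)}a_h\cos(2\pi h\xi),\qquad T(0)=1,\qquad T(\xi)\ge0\quad\text{for all }\xi\in\R.
\end{equation}
If $A\subseteq\{1,\dots,N\}$ has no difference in $S_g(N)$, then averaging $|\widehat{1_A}|^2T$ over the multiples of $1/(2N)$ gives $|A|\le2\gamma_g(N)N$. Thus $\gamma_g(N)\to0$ implies that $g$ is \emph{intersective}: every set of positive upper density has a nonzero difference of the form $g(n)$. These notions go back to Kamae and Mend\`es France \cite{KMF} and Ruzsa \cite{Ru}. The problem of estimating $\gamma_g$ for natural sequences was raised by Ruzsa \cite{Ru} and Montgomery \cite{Mo}.

A power saving $\gamma_g(N)\lesssim N^{-\chi}$ was obtained for the shifted primes by Green \cite{Gr} and for the cubes by Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR}. For the squares, Slijep\v cevi\'c \cite{Sl} proved a logarithmic bound. Fan and Lott \cite{FL} used the van der Corput property of the squares to improve the density bound of Green and Sawhney \cite{GS} to $\exp(-c\sqrt{\log N\log\log N})$, and they showed that this method cannot give a power saving. A power saving for the density of square-difference-free sets was obtained in \cite{OAI}.

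For bracket polynomials, qualitative recurrence theorems are due to Bergelson and H\aa land \cite{BH}. The closest earlier work is that of Younis \cite{Yo}. He proved that $g(n)=n\lfloor n\beta\rfloor$ satisfies $\gamma_g(N)\lesssim_\beta N^{-\chi(\beta)}$ when $\beta$ and $\beta^2$ are both irrational and non-Liouville, and he also treated a family of higher degree. Under his hypotheses all major arcs are centred at rationals, and the Gauss sums there are positive. As he explains, the picture changes for $\beta=\sqrt k$ with $k$ rational. The cause is the identity
\begin{equation}\label{identity}
2\sqrt k\,n\lfloor n\sqrt k\rfloor=kn^2+\lfloor n\sqrt k\rfloor^2-\{n\sqrt k\}^2,
\end{equation}
whose relevance was noticed by Ruzsa, see \cite{Ha,Yo}. It creates major arcs at the numbers $(a+b\sqrt k)/q$, and their main terms are not positive. Neale \cite{NL} analysed these arcs for $k=2$ to solve a Waring-type problem. Daskalakis \cite{Da} did so for all rational $k$ to prove a pointwise ergodic theorem.

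\subsection{Statement of results}
Our first theorem removes every Diophantine hypothesis on $\beta$.

\begin{theorem}[Power saving along $n\lfloor n\beta\rfloor$]\label{Main}
There is an absolute constant $\chi>0$ such that for every $\beta\in\R\setminus\Z$ the sequence $g(n)=n\lfloor n\beta\rfloor$ satisfies
\[
\gamma_g(N)\lesssim_\beta N^{-\chi}.
\]
In particular, a subset of $\{1,\dots,N\}$ with no nonzero difference $n\lfloor n\beta\rfloor$ has $O_\beta(N^{1-\chi})$ elements.
\end{theorem}

Integers $\beta$ must be excluded, because they give dilates of the squares. For some $\beta$, including $\sqrt2$, the density statement also follows from \cite{OAI}, since $g(qm)=aqm^2$ whenever $0\le m(q\beta-a)<1$. By \cite{FL}, such a reduction cannot give a power saving for $\gamma_g$.

Our second theorem concerns the sequences
\begin{equation}\label{gdef}
g(n)=P(v(n)),\qquad v(n)\coloneqq\big(n,\lfloor\alpha_2n+\theta_2\rfloor,\dots,\lfloor\alpha_rn+\theta_r\rfloor\big),
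\end{equation}
where the $\theta_i$ are real and the following assumptions hold.
\begin{enumerate}
\item[(A1)] The coordinates of $\alpha\coloneqq(1,\alpha_2,\dots,\alpha_r)$ are real algebraic numbers, linearly independent over $\Q$.
\item[(A2)] $P$ has integer coefficients and $P(v)=F(v-u_0)+P(u_0)$, where $u_0\in\Q^r$ and $F$ is a quadratic form with $F(\alpha)\ne0$.
\end{enumerate}
Such a point $u_0$ exists if $P$ is a quadratic form, or if its quadratic part is nondegenerate. The points $v(n)$ lie in the closed tube
\[
\mathcal T\coloneqq\{v\in\R^r:\ \theta_i-1\le\ell_i(v)\le\theta_i\text{ for }2\le i\le r\},\qquad \ell_i(v)\coloneqq v_i-\alpha_iv_1.
\]
We now collect all identities of the type \eqref{identity}. Let $K$ be the set of $\lambda\in\R$ for which there is a rational quadratic form $F_\lambda$ such that $F_\lambda-\lambda F$ is invariant under translation by $\R\alpha$. By Lemma~\ref{normal}, $F_\lambda$ is unique and $K$ is a number field whose degree $s$ divides $\rank F$. Fix a basis $1=\lambda_1,\lambda_2,\dots,\lambda_s$ of $K$, scaled so that the polynomials
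\[
\Phi_1\coloneqq P,\qquad\Phi_i(v)\coloneqq F_{\lambda_i}(v-u_0)\quad(2\le i\le s)
\]
have integer coefficients. Put $\Phi\coloneqq(\Phi_1,\dots,\Phi_s)$ and $E\coloneqq(\Phi_i-\lambda_iP)_{1\le i\le s}$. The first component of $E$ is zero. Since $E$ is invariant under $\R\alpha$, the set $E(\mathcal T)$ is compact.

We call $z\in\Z^s$ a \emph{root} of $g$ if $z\in E(\mathcal T)$ and the congruence $\Phi(v)\equiv z\pmod M$ has a solution $v\in\Z^r$ for every $M\in\N$. A root is \emph{singular} if it equals $\Phi(u_0)$.

\begin{theorem}[Trichotomy]\label{Tri}
Let $g$ be as in \eqref{gdef} and assume \textup{(A1)} and \textup{(A2)}. There are constants $\chi,C>0$, depending on $g$, such that the following hold.
\begin{enumerate}
\item[\normalfont(i)] If $g$ has no root, then $g$ is not intersective.
\item[\normalfont(ii)] If $s=\rank F$ and the set of roots is $\{\Phi(u_0)\}$, then for all large $N$
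\[
\exp\big(-C\sqrt{\log N\log\log N}\big)\le\gamma_g(N)\le\exp\big(-\chi\sqrt{\log N}\big).
\]
\item[\normalfont(iii)] In every other case $\gamma_g(N)\le CN^{-\chi}$.
\end{enumerate}
\end{theorem}

We claim no novelty for $r=1$, where there are no brackets. Here are three examples with $r\ge2$.
\begin{enumerate}
\item Let $g(n)=n\lfloor n\sqrt k+\theta\rfloor$, where $k\in\N$ is not a square. With $v=(n,m)$ we may take $\Phi=(nm,kn^2+m^2)$ and $E=(0,(m-n\sqrt k)^2)$. If $0<\theta<1$, the only root is $(0,0)$ and there is no power saving. For all other $\theta$ the interval $[\theta-1,\theta]$ contains an integer $j\neq0$. Then $(0,j^2)$ is a root and a power saving holds.
\item The sequence $n\lfloor n\sqrt2\rfloor+1$ contains multiples of every positive integer, but it is not intersective. The only candidate for a root is $(0,-2)$, and it fails modulo $2$.
\item If $P$ vanishes at an integer point of $\mathcal T$ which is not a critical point of $P$, then Lemma~\ref{normal} shows that (iii) applies. The point $(0,-1,0)$ therefore gives a power saving for all products $\lfloor\alpha_2n\rfloor\lfloor\alpha_3n\rfloor$ satisfying (A1).
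\end{enumerate}

\subsection{Strategy}
The idea that we take from \cite{NL,Da} is to use \eqref{identity} to factorize the exponential sum near $(a+b\sqrt k)/q$. One factor is a Gauss sum in the \emph{pair} of forms $\Phi=(nm,kn^2+m^2)$, and the other is an oscillatory integral. Our task is to choose weights that control the arguments of both factors.

\subsubsection{Major arc estimates}
The form $nm$ vanishes at the origin, but the origin is a critical point of $\Phi$, and near it the sequence behaves like the squares of $\Z[\sqrt k]$. However, $nm$ also vanishes at the point $(0,-1)$ on the boundary of the strip $-1<m-n\sqrt k\le0$, and there the derivative of $\Phi$ is invertible. We concentrate our weights near that point at every place, and we symmetrize modulo each large prime to make the Gauss sums real. Multiplying local weights is familiar from the modular problem \cite{MR}. Passing to the integers through a truncated weight that changes sign follows Green \cite{Gr}, and signed coefficients are also used in \cite{FLMMR}.

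\subsubsection{Minor arc estimates}
In \cite{NL,Da,Yo} the minor arcs are handled on the Heisenberg nilmanifold. We instead choose a basis of $\Z^r$ in which a piece of the tube is a cube. The abelian case of the Green--Tao theorem then locates the same major arcs, and the exponents do not depend on $\beta$.

\subsubsection{The lower bound}
Averaging \eqref{witness} over frequencies in $K$ gives an inequality for the squares in the ring of integers of $K$. We test it against a holomorphic family of functions and apply Harnack's inequality. The outcome is a number field counterpart of the obstruction of Fan and Lott \cite{FL}, although we do not use their result.

\medskip
Section~\ref{setup} contains definitions and algebraic preliminaries. Sections~\ref{major} and~\ref{minor} treat the major and minor arcs, and section~\ref{input} combines them. The two theorems are proved in sections~\ref{proofmain} and~\ref{prooftri}.

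\subsection{Further directions}
We have not optimized the exponents, and the two bounds in Theorem~\ref{Tri}(ii) differ by a factor $\sqrt{\log\log N}$ in the exponent. We do not treat higher degrees or nested brackets.

\section{Notation}
We write $[N]\coloneqq[1,N]\cap\Z$ and $e(x)\coloneqq e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|$, the $\ell^1$-norm of a vector is $|v|$, and $\E$ denotes an average. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$. The constant $C$ may depend on $r$, and also on $g$ once a sequence has been fixed. We put
\[
\Omega\coloneqq\{te^{i\phi}:\ 0\le t\le1,\ |\phi|\le\pi/4\}.
\]
The product of two elements of $\Omega$ has nonnegative real part.

For a quadratic form $\rho$ we write $\rho(v,v')$ for the symmetric bilinear form with $\rho(v,v)=\rho(v)$. The form is \emph{integral} if the polynomial $\rho$ has integer coefficients. A \emph{quadratic map} $\Psi\colon\Z^r\to\Z^s$ is an $s$-tuple of integer polynomials of degree at most two, and $\Psi'$ is its Jacobian matrix. A function on $\Z^r$ has \emph{period} $L$ if it is invariant under $L\Z^r$, and its \emph{mean} is then its average modulo $L$.

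Let $e_p$ be the character of $\Q_p/\Z_p$ which agrees with $e$ on $\Z[1/p]$, so that $e(x)=\prod_pe_p(x)$ for $x\in\Q$. All $p$-adic integrals are taken with respect to Haar probability measures. By the Chinese remainder theorem, the means that occur below are products of such integrals.

\section{Setting up the circle method}\label{setup}
\subsection{Weights, boxes and major arcs}
Let $\Psi\colon\Z^r\to\Z^s$ be a quadratic map. Write $P\coloneqq\Psi_1$, and let $F$ be the quadratic part of $P$.

\begin{definition}\label{weightdef}
An \emph{$(R,\delta)$-weight} for $\Psi$ is a function $w\colon\Z^r\to\R$ with the following properties.
\begin{enumerate}
\item[(a)] It is a sum of at most $R$ functions, each bounded by $R$ and of period at most $R$, and its mean is $1$.
\item[(b)] For every $\omega\in\Q^s$, the mean $G(\omega)$ of $w(v)e(\omega\cdot\Psi(v))$ lies within $\delta$ of $\Omega$.
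\end{enumerate}
\end{definition}

\begin{definition}\label{regdef}
Let $\Delta$ be an even positive integer. The map $\Psi$ is \emph{$\Delta$-regular} if the following hold.
\begin{enumerate}
\item[(a)] For every prime $p$ it has a zero $u_p\in\Z_p^r$ at which some $s\times s$ minor of $\Psi'$ divides $\Delta$ in $\Z_p$.
\item[(b)] For every $p\nmid\Delta$ one can identify $\F_p^s$ linearly with a product $\mathcal A$ of finite fields, and find an affine map $\iota\colon\mathcal A\to\F_p^r$ and units $a,b\in\mathcal A^\times$, such that $\Psi(\iota(x))=ax^2-b$.
\end{enumerate}
\end{definition}

Let $U\in\GL_r(\Z)$, $u_\infty\in\R^r$ and $Y\ge1$, and let $u$ be the unique integer point in $u_\infty+U[0,1)^r$. For a weight $w$ and $1/Y\le t\le1$ we define
\begin{equation}\label{box}
\mathcal B_t\coloneqq\{u+Uy:\ y\in[tY]^r\},\qquad m_t(\xi)\coloneqq\E_{v\in\mathcal B_t}w(v)e(\xi P(v)).
\end{equation}
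A \emph{$Q$-approximant} to $\xi\in\R$ is a pair $(q,\rho)$, with $q\in[Q]$ and $\rho$ an integral quadratic form, such that the form $\tau\coloneqq q\xi F-\rho$ satisfies
\begin{equation}\label{approx}
|\tau(v,v')|\le QY^{-2}\,|U^{-1}v|\,|U^{-1}v'|\qquad\text{for all }v,v'\in\R^r.
\end{equation}
The major arcs consist of those $\xi$ that have a $Q$-approximant.

\subsection{The field of major arc centres}
In this subsection $g$ is as in Theorem~\ref{Tri}.

\begin{lemma}[Normal form]\label{normal}
The set $K$ is a number field, the map $\lambda\mapsto F_\lambda$ is well defined, $\Q$-linear and injective, and $d\coloneqq(\rank F)/s$ is an integer. Let $z$ be a root and $\Psi\coloneqq\Phi-z$. There are an affine isomorphism $\Q^r\cong K^d\times\Q^{r-sd}$ sending $u_0$ to $0$, and a linear isomorphism $\Q^s\cong K$, under which
\begin{equation}\label{nf}
\Psi=a_1x_1^2+\dots+a_dx_d^2-b,\qquad a_1,\dots,a_d\in K^\times,\quad b\in K.
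\end{equation}
The root is singular if and only if $b=0$. If it is not singular, then $\Psi$ is $\Delta$-regular for some $\Delta$.
\end{lemma}

\begin{proof}
The defining property of $F_\lambda$ is equivalent to $F_\lambda(\cdot,\alpha)=\lambda F(\cdot,\alpha)$. By (A1), a rational linear map that kills $\alpha$ is zero. Hence $F_\lambda$ is unique and depends linearly on $\lambda$. It determines $\lambda$ because $F(\alpha)\ne0$.

If a rational vector $v$ lies in the radical of $F$, then $F_\lambda(v,\alpha)=0$, and so $F_\lambda(v,\cdot)=0$. Thus all the $F_\lambda$ descend to the quotient $\mathcal V$ of $\Q^r$ by the radical, and there $F_\lambda(v,v')=F(L_\lambda v,v')$. The operators $L_\lambda$ are exactly the rational $F$-self-adjoint operators having the image of $\alpha$ as an eigenvector, and $\lambda$ is the eigenvalue. Their commutators kill this vector and therefore vanish. So $L_\lambda L_\mu$ is self-adjoint, and $\lambda\mu\in K$. It follows that $K$ is a finite-dimensional $\Q$-subalgebra of $\R$, hence a number field, and that $\mathcal V$ is a $K$-vector space of dimension $d$.

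The equations $\Tr(\lambda\widetilde F(v,v'))=F_\lambda(v,v')$, $\lambda\in K$, define a nondegenerate symmetric $K$-bilinear form $\widetilde F$ on $\mathcal V$. Identify $x\in K$ with $(\Tr(\lambda_ix))_{i}\in\Q^s$. Then $\Phi(v)-\Phi(u_0)=\widetilde F(v-u_0)$. Diagonalizing $\widetilde F$ gives \eqref{nf} with $b=z-\Phi(u_0)$.

Let $\mathcal O$ be the ring of integers of $K$ and $\mathcal O_p\coloneqq\mathcal O\otimes\Z_p$. Call an odd unramified prime $p$ \emph{good} if our isomorphisms identify $\Z_p^r$ with $\mathcal O_p^d\times\Z_p^{r-sd}$ and $\Z_p^s$ with $\mathcal O_p$, and the nonzero coefficients in \eqref{nf} are units of $\mathcal O_p$. All but finitely many primes are good.

Since $z$ is a root, compactness gives a zero $u_p\in\Z_p^r$ of $\Psi$ for every $p$. At a zero $x$, the derivative of \eqref{nf} in the direction $\mu x$ is $2\mu b$, for $\mu\in K\otimes\Q_p$. If $b\ne0$, then $\Psi'(u_p)$ has rank $s$ for every $p$, and rank $s$ modulo $p$ for good $p$. For good $p$, Definition~\ref{regdef}(b) holds with $\mathcal A=\mathcal O/p\mathcal O$ and $\iota(x)=(x,0,\dots,0)$. We take for $\Delta$ a large power of the product of the remaining primes.
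\end{proof}

\begin{lemma}[Detecting roots]\label{detect}
There are $M\in\N$ and $\eta\in(0,1)$ with the following property. If $v\in\mathcal T\cap\Z^r$ and $H\in M\Z^s$ satisfy $|H_i-\lambda_iP(v)|<\eta$ for $1\le i\le s$, then $\Phi(v)-H$ is a root.
\end{lemma}

\begin{proof}
The integer vector $z=\Phi(v)-H$ is congruent to $\Phi(v)$ modulo $M$, and it differs from $E(v)$ by less than $\eta$ in each coordinate. As $E(\mathcal T)$ is compact, only finitely many $z$ can occur. Any of them that is not a root either has positive distance from $E(\mathcal T)$ or fails the congruence condition for some modulus. So it is excluded once $\eta$ is small and $M$ is sufficiently divisible.
\end{proof}

\section{Major arc estimates}\label{major}
\subsection{The continuous factor}
\begin{lemma}\label{cont}
There is $\kappa_0=\kappa_0(r)\in(0,1/4]$ such that for every real polynomial $f$ on $\R^r$ of degree at most two with $f(0)=0$, the function $V(t)\coloneqq\int_{[0,1]^r}e(f(tx))\,dx$ satisfies
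\[
\int_0^1V(t)\,\kappa_0t^{\kappa_0-1}\,dt\in\Omega.
\]
\end{lemma}

\begin{proof}
Let $c(t)$ be the sum of the absolute values of the coefficients of $x\mapsto f(tx)$. Clearly $|V(t)-1|\lesssim c(t)$. The van der Corput estimate for polynomial phases \cite[Proposition~2.1]{SW} gives $|V(t)|\lesssim c(t)^{-1/2}$. Let $t_0$ be the largest $t\le1$ with $c(t)\le1$. Then $c(t)\le t/t_0$ for $t\le t_0$, and $c(t)\ge t/t_0$ for $t_0<t\le1$. For $0<\kappa\le1/4$ we obtain
\[
\int_0^1V(t)\kappa t^{\kappa-1}dt=t_0^\kappa+O\Big(\kappa\int_0^{t_0}\frac t{t_0}t^{\kappa-1}dt+\kappa\int_{t_0}^\infty\Big(\frac{t_0}t\Big)^{1/2}t^{\kappa-1}dt\Big)=t_0^\kappa\big(1+O(\kappa)\big).
\]
The left-hand side has modulus at most $1$, so any small enough $\kappa$ will do.
\end{proof}

\subsection{Two local lemmas}
By Hensel's lemma, a polynomial map $\Z_p^r\to\Z_p^s$ with coefficients in $\Z_p$ whose reduction modulo $p$ is linear and surjective sends Haar measure to Haar measure. We use this twice.

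\begin{lemma}\label{hensel}
Let $\Psi$ be a quadratic map, $v\in\Z_p^r$ and $j\ge1$. Suppose that some $s\times s$ minor of $\Psi'(v)$ is not divisible by $p^j$, and let $\Gamma\coloneqq\Psi'(v)\Z_p^r$. Then $\Psi$ sends the uniform measure on $v+p^j\Z_p^r$ to the uniform measure on $\Psi(v)+p^j\Gamma$.
\end{lemma}

\begin{proof}
We have $p^j\Z_p^s\subseteq p\Gamma$. Also $p^{-j}(\Psi(v+p^jx)-\Psi(v))=\Psi'(v)x+p^j\Psi^{(2)}(x)$, where $\Psi^{(2)}$ is the quadratic part of $\Psi$. In a basis of $\Gamma$, this map reduces modulo $p$ to a surjective linear map.
\end{proof}

\begin{lemma}\label{gauss}
Let $f\in\Q_p[x_1,\dots,x_r]$ have degree at most two, and suppose that the largest denominator of a nonconstant coefficient is $p^l$ with $l\ge1$. Then $\big|\int_{\Z_p^r}e_p(f)\big|\le2p^{-l/2}$.
\end{lemma}

\begin{proof}
Let $f_0\coloneqq p^l(f-f(0))$. If the quadratic part of $f_0$ vanishes modulo $p$, then $f_0$ sends Haar measure to Haar measure and the integral is zero. Otherwise the quadratic part takes a unit value at some vector. We integrate first in that direction and use the classical bound for quadratic Gauss sums.
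\end{proof}

\subsection{The arithmetic factor for regular maps}
\begin{proposition}\label{regular}
If $\Psi$ is $\Delta$-regular, $R\ge\Delta^{5r}$, and $R$ is large in terms of $r$, then $\Psi$ has an $(R,R^{-1/(8r)})$-weight.
\end{proposition}

\begin{proof}
Let $p_0$ be a large absolute constant. Let $W$ be $\Delta$ times the product of all primes that divide $\Delta$ or are smaller than $p_0$. Put $Z\coloneqq R^{1/(2r)}$. Since $W\lesssim\Delta^2$, we have $W\le Z$.

\smallskip\noindent\textbf{Step 1: Primes dividing $W$.}
Let $w_0$ be $W^r$ times the indicator of the class modulo $W$ that contains $u_p$ in its $p$-adic closure for every $p\mid W$. By Lemma~\ref{hensel}, at each such prime $\Psi$ sends the corresponding measure to the Haar measure of a subgroup of $\Z_p^s$. Hence for every $\omega$ these primes contribute a factor $G_0\in\{0,1\}$.

\smallskip\noindent\textbf{Step 2: The other primes.}
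For $p\nmid W$ take $\mathcal A,\iota,a,b$ from Definition~\ref{regdef} and set
\[
\mathcal C\coloneqq\{(x,x')\in(\mathcal A^\times)^2:\ ax^2+ax'^2=2b\}.
\]
Choose a random point of $\F_p^r$ as follows. With probability $p^{-1/3}$ take the reduction of $u_p$. Otherwise take $\iota(x)$, where $(x,x')$ is uniform on $\mathcal C$. Let $w_p$ be $p^r$ times the resulting probability mass function. Suppose that $p^l$, with $l\geq1$, exactly divides the denominator of $\omega$, and put
\[
G_p\coloneqq\int_{\Z_p^r}w_p\,e_p(\omega\cdot\Psi),\qquad g_p\coloneqq\int_{\Z_p^r}e_p(\omega\cdot\Psi).
\]
The squares span $\mathcal A$, so no nonzero linear functional of $\Psi$ is constant modulo $p$. Lemma~\ref{gauss} therefore gives $|g_p|\le2p^{-l/2}$.

On the support of $w_p$ the matrix $\Psi'$ has rank $s$ modulo $p$. By Lemma~\ref{hensel} with $j=1$, we get $G_p=0$ if $l\ge2$. If $l=1$, we get
\[
G_p=p^{-1/3}+(1-p^{-1/3})\,\E_{(x,x')\in\mathcal C}\,\psi(ax^2-b)
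\]
for a nontrivial additive character $\psi$ of $\mathcal A$. The last average is real, because swapping $x$ and $x'$ changes the sign of $ax^2-b$. It is also a product of similar averages over the fields $\F$ that make up $\mathcal A$. If $\epsilon$ is the quadratic character of $\F$, the unnormalized sum over $\F$ is
\[
\sum_{x\in\F}\big(1+\epsilon(2b/a-x^2)\big)\psi(ax^2-b)+O(1).
\]
This is $|\F|+O(1)$ if $\psi$ is trivial on $\F$. Otherwise it is $O(|\F|^{1/2})$, by Weil's bound for mixed character sums \cite[Chapter~II]{Sch2}. So the average is $O(p^{-1/2})$. For $p_0$ large we conclude that, for every $l\ge1$,
\begin{equation}\label{localbounds}
0\le G_p\le1\qquad\text{and}\qquad|G_p-g_p|+|g_p|\le p^{-l/4}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Truncation.}
With $n$ running over squarefree integers coprime to $W$, define
\[
w\coloneqq w_0\sum_{n\le Z}\ \prod_{p\mid n}(w_p-1).
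\]
There are at most $Z$ terms, each of period at most $Z^2$ and bounded by $Z^{2r}=R$. Each $w_p-1$ has mean zero, so $w$ has mean $1$. For the same reason, if $q$ is the part of the denominator of $\omega$ that is coprime to $W$, then only the divisors $n$ of $q$ contribute to $G(\omega)$. Thus
\[
G(\omega)=G_0\sum_{n\mid q,\ n\le Z}\ \prod_{p\mid n}(G_p-g_p)\prod_{p\mid q,\ p\nmid n}g_p.
\]
If $q\le Z$, this equals $G_0\prod_{p\mid q}G_p\in[0,1]$. If $q>Z$, its modulus is at most $q^{-1/4}\le R^{-1/(8r)}$ by \eqref{localbounds}.
\end{proof}

\subsection{The arithmetic factor at a singular root}
\begin{proposition}\label{singular}
Let $\Psi$ be as in Lemma~\ref{normal} with $b=0$. There is $\chi>0$ such that for all large $R$ the map $\Psi$ has an $(R,\delta)$-weight, where $\delta=R^{-\chi}$ if $d\ge2$ and $\delta=\exp(-\chi\sqrt{\log R})$ if $d=1$.
\end{proposition}

\begin{proof}
Choose zeros $u_p\in\Z_p^r$ of $\Psi$, with $u_p=u_0$ for good $p$. Let $h_{p,i}$ be $p^{ri}$ times the indicator of $u_p+p^i\Z_p^r$. With $Z\coloneqq R^{1/r}$ and $\kappa\in(0,1/4]$ to be chosen, put
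\[
w\coloneqq\sum_{n\le Z}n^{-\kappa}\prod_{p^i\|n}(h_{p,i}-h_{p,i-1}).
\]
This function satisfies Definition~\ref{weightdef}(a).

Fix $\omega$, and consider the polynomial $f_{p,i}(x)\coloneqq\omega\cdot\Psi(u_p+p^ix)$, which has no constant term. Let $g_{p,i}\coloneqq\int e_p(f_{p,i})$ and $g_{p,-1}\coloneqq0$. Let $i_p$ be the least $i\ge0$ for which $f_{p,i}$ has coefficients in $\Z_p$, and put $D\coloneqq\prod_pp^{i_p}$. Then $g_{p,i}=1$ for $i\ge i_p$. For $1\le j\le i_p$, some coefficient of $f_{p,i_p-j}$ has denominator at least $p^j$. Hence Lemma~\ref{gauss} gives
\begin{equation}\label{gdecay}
|g_{p,i_p-j}|\le2p^{-j/2}.
\end{equation}
Only the divisors $n$ of $D$ contribute to $G(\omega)$. Their contributions are the terms of the expanded product
\[
\prod_{p\mid D}\ \sum_{i=0}^{i_p}p^{-\kappa i}(g_{p,i}-g_{p,i-1}).
\]
If $D\le Z$, every term is present, and summation by parts gives
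\begin{equation}\label{smallD}
G(\omega)=\prod_{p\mid D}p^{-\kappa i_p}(1+\eta_p),\qquad\eta_p\coloneqq(1-p^{-\kappa})\sum_{j=1}^{i_p}p^{\kappa j}g_{p,i_p-j}=O(\kappa p^{\kappa-1/2}\log p).
\end{equation}
Each factor is a convex combination of the $g_{p,i}$, so $|G(\omega)|\le1$ in this case. For every $D$, the triangle inequality and \eqref{gdecay} give
\begin{equation}\label{largeD}
|G(\omega)|\le D^{-\kappa}\prod_{p\mid D}\big(1+O(p^{\kappa-1/2})\big).
\end{equation}

\smallskip\noindent\textbf{Case 1: $d\ge2$.}
Write the functional $\omega$ on $\Q^s\cong K$ as $\Tr(\mu\,\cdot)$. For good $p$, \eqref{nf} gives
\[
g_{p,i}=\prod_{\mathfrak p\mid p}\ \prod_{k=1}^d\int_{\mathcal O_{\mathfrak p}}e_p\big(\Tr(p^{2i}\mu a_kx^2)\big)\,dx.
\]
The integral is $1$ if $p^{2i}\mu\in\mathcal O_{\mathfrak p}$. If $p^{2i}\mu$ has valuation $-l<0$ at $\mathfrak p$, it is a quadratic Gauss sum. It equals $(\Nm\mathfrak p)^{-l/2}$ for even $l$ and $\pm\epsilon_{\mathfrak p}(\Nm\mathfrak p)^{-l/2}$ for odd $l$, where $\epsilon_{\mathfrak p}\in\{1,\sqrt{-1}\}$ depends only on $\mathfrak p$.

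For $d=2$ it follows that $\eta_p$ is real. For $d\ge3$ it follows that $|g_{p,i_p-j}|\le p^{-3j/2}$, and so $\eta_p=O(\kappa p^{-5/4}\log p)$. Moreover $\eta_p=O(\kappa)$ for every prime, and only finitely many primes are not good. Hence $\sum_p|\arg(1+\eta_p)|\lesssim\kappa$ for small $\kappa$. We fix $\kappa$ so small that $G(\omega)\in\Omega$ whenever $D\le Z$. For $D>Z$, \eqref{largeD} gives $|G(\omega)|\lesssim D^{-\kappa/2}\le Z^{-\kappa/2}$.

\smallskip\noindent\textbf{Case 2: $d=1$.}
Put $L\coloneqq\log Z$ and $\kappa\coloneqq c/\sqrt L$ for a small constant $c>0$. Then $p^{\kappa-1/2}\lesssim\min(p,L)^{-1/2}$. Splitting at $p=L$ and using Chebyshev's bounds, we find
\[
\sum_{p\mid D}p^{\kappa-1/2}\log p\lesssim\frac{L+\log D}{\sqrt L},\qquad\sum_{p\mid D}p^{\kappa-1/2}\lesssim\frac{L+\log D}{\sqrt L\log L}.
\]
If $D\le Z$, the first bound gives $\sum_p|\eta_p|\lesssim c$, so $G(\omega)\in\Omega$ for $c$ small. If $D>Z$ and $R$ is large, the second bound and \eqref{largeD} give $|G(\omega)|\le D^{-\kappa/2}\le\exp(-c\sqrt L/2)$.
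\end{proof}

\section{Minor arc estimates}\label{minor}
We use Weyl's inequality in the following form. It is the case $G/\Gamma=\R/\Z$ of \cite[Theorem~8.6]{GT} for boxes with equal sides.

\begin{theorem}[Weyl's inequality]\label{Weyl}
There is $C_0=C_0(r)\ge1$ with the following property. Let $f$ be a real polynomial on $\Z^r$ of degree at most two, let $Y'\in\N$ and $0<\delta<1/2$, and suppose that $|\E_{y\in[Y']^r}e(f(y))|\ge\delta$. Then there is $q\in[\delta^{-C_0}]$ such that $\|qc\|\le\delta^{-C_0}Y'^{-2}$ for every coefficient $c$ of the quadratic part of $f$.
\end{theorem}

\begin{lemma}[Minor arc estimate]\label{minorlemma}
Put $B\coloneqq(r+3)C_0+3$. Let $Y\ge R\ge4$ and $Q\ge R^B$, and let $w$ be an $(R,\delta)$-weight. If $\xi$ has no $Q$-approximant, then $|m_t(\xi)|\le1/R$ for all $t\in[1/R,1]$.
\end{lemma}

\begin{proof}
Suppose that $|m_t(\xi)|>1/R$. Expanding each periodic piece of $w$ in characters writes $w$ as a combination of linear phases whose coefficients have total size at most $R^{r+2}$. So Theorem~\ref{Weyl} applies, with $\delta=R^{-r-3}$ and $Y'=\lfloor tY\rfloor\ge Y/(2R)$, to a polynomial with quadratic part $\xi F(Uy)$. We get $q\in[Q]$ and an integral form $\rho_0$ such that the coefficients of $q\xi F(Uy)-\rho_0(y)$ are at most $QY^{-2}$ in size. Then $(q,\rho_0\circ U^{-1})$ is a $Q$-approximant.
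\end{proof}

\section{The circle method input}\label{input}
\begin{proposition}\label{cmethod}
Let $g\colon\N\to\Z$, and let $\Psi$ be a quadratic map whose components have a common critical point $u_0\in\R^r$. Let $R\ge4$, $Q\ge R^B$, $Y\ge Q^5$ and $0\le\delta\le1$, and let $U,u_\infty$ be as in \eqref{box}. Assume the following.
\begin{enumerate}
\item[\normalfont(a)] $\Psi$ has an $(R,\delta)$-weight.
\item[\normalfont(b)] $|P(v)|\in S_g(N)$ for every $v\in\mathcal B_1$, and $|U^{-1}(u_\infty-u_0)|\le QY$.
\item[\normalfont(c)] For every $\xi\in[0,1]$ and every $Q$-approximant $(q,\rho)$ to $\xi$, there is $\omega\in\Q^s$ with denominator at most $Q^2$ such that $\omega\cdot\Psi$ has quadratic part $\rho/q$ and $|\xi P(u_\infty)-\omega\cdot\Psi(u_\infty)|\le1/Q$.
\end{enumerate}
Then $\gamma_g(N)\lesssim_r\delta+R^{-\kappa_0}$.
\end{proposition}

\begin{proof}
Since $\gamma_g\le1$, we may assume that $R$ is large. Define
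\[
\mathcal M(\xi)\coloneqq\re\int_{1/R}^1m_t(\xi)\,\kappa_0t^{\kappa_0-1}\,dt.
\]
By (b), this is a cosine polynomial with real coefficients and frequencies in $S_g(N)$. If $\xi$ has no $Q$-approximant, then $|\mathcal M(\xi)|\le1/R$ by Lemma~\ref{minorlemma}.

Now let $\xi\in[0,1]$ have a $Q$-approximant, take $\omega$ from (c), and put $\sigma\coloneqq\xi P-\omega\cdot\Psi$. Then $\sigma(v)=\sigma(u_0)+\tau(v-u_0)/q$. By \eqref{approx} and (b), the function $y\mapsto\sigma(u_\infty+Uy)$ has gradient $O(Q^2/Y)$ on $[0,Y+1]^r$.

We write $e(\xi P)=e(\omega\cdot\Psi)e(\sigma)$. The product of $e(\omega\cdot\Psi)$ with a periodic piece of $w$ is bounded by $R$ and has a period $L\le RQ^2$. For each piece we cut $[tY]^r$ into cubes of side $L$. On each cube $e(\sigma)$ varies by $O(LQ^2/Y)$, and the points left over form a proportion $O(LR/Y)$. Summing over the pieces, we obtain for $1/R\le t\le1$
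\[
m_t(\xi)=G(\omega)\int_{[0,1]^r}e\big(\sigma(u_\infty+tYUx)\big)\,dx+O(R^3Q^4/Y).
\]
The error is $O(1/R)$, and $|\sigma(u_\infty)|\le1/Q$ by (c). Choose $G^*\in\Omega$ within $\delta$ of $G(\omega)$. Let $V$ be the function in Lemma~\ref{cont} for $f(x)=\sigma(u_\infty+YUx)-\sigma(u_\infty)$. Then
\[
\mathcal M(\xi)=\re\Big(G^*\int_0^1V(t)\kappa_0t^{\kappa_0-1}dt\Big)+O(\delta+R^{-\kappa_0}),
\]
and the main term is nonnegative.

So $\mathcal M\ge-\delta'$ everywhere, with $0<\delta'\lesssim_r\delta+R^{-\kappa_0}$. The same calculation with $\xi=0$ and $\omega=0$ gives $\mathcal M(0)=1+O(R^{-\kappa_0})\ge1/2$. The polynomial $T\coloneqq(\delta'+\mathcal M)/(\delta'+\mathcal M(0))$ satisfies \eqref{witness} with $a_0\le2\delta'$.
\end{proof}

\section{Proof of Theorem~\ref{Main}: Arbitrary real frequencies}\label{proofmain}
Let $N$ be large in terms of $\beta$. Let $B$ be the larger of the constants in Lemma~\ref{minorlemma} for $r=1$ and $r=2$, and put $\varepsilon\coloneqq1/(800B)$. If $\beta$ is rational, write $\beta=\pp/\qq$ in lowest terms. Otherwise let $\pp/\qq$ be the last continued fraction convergent of $\beta$ with $\qq\le N^{1/5}$. In both cases
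\begin{equation}\label{convergent}
\qq\ge2,\qquad\pp\ne0,\qquad|\pp-\beta\qq|<N^{-1/5}.
\end{equation}
Write $\ell(n,m)\coloneqq m-\beta n$. For integers $n,m$, the inequalities $-1<\ell(n,m)\le0$ mean that $m=\lfloor n\beta\rfloor$.

In each of the cases below we apply Proposition~\ref{cmethod} with $\delta\le R^{-1/16}$ and $R\ge N^c$ for an absolute $c>0$, which proves the theorem. We will always have $\Psi(u_\infty)=0$, so the last inequality in (c) is automatic.

\subsection{A convergent with small denominator}
Suppose that $\qq\le N^\varepsilon$. Choose an integer $j\in[\qq/3,2\qq/3]$ and integers $n_0,m_0$ with $\pp n_0-\qq m_0=j$. We work with $r=s=1$ and
\[
\Psi(y)=P(y)\coloneqq(\qq y+n_0)(\pp y+m_0).
\]
The two zeros of $P$ differ by $j/|\pp\qq|\le1$, and $u_0$ is their midpoint. After an integer translation of $y$, we may assume that the larger zero lies in $(-1,0]$. We call it $u_\infty$, and we take
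\[
U=1,\qquad Y=N^{1/10},\qquad Q=Y^{1/5},\qquad R=Q^{1/B}=N^{16\varepsilon}.
\]

For $y\in\mathcal B_1=[Y]$, the point $(n,m)=(\qq y+n_0,\pp y+m_0)$ has $1\le n\le\qq(Y+2)$ and $m\ne0$. By \eqref{convergent},
\[
\ell(n,m)=-j/\qq+(\pp/\qq-\beta)n=-j/\qq+O(N^{-1/10})\in(-1,0).
\]
Also $|nm|\lesssim\qq^2Y^2$, so $|P(y)|\in S_g(N)$ and (b) holds.

Put $\Delta\coloneqq2j|\pp\qq|\lesssim N^{3\varepsilon}$. As $\pp$ and $\qq$ are coprime, every $\Z_p$ contains a zero of $P$, and there $P'=\pm j$. Moreover $P(u_0+x)=\pp\qq x^2-j^2/(4\pp\qq)$. So $P$ is $\Delta$-regular. Since $R\ge\Delta^5$, Proposition~\ref{regular} gives (a). Finally, if $\rho(y)=ay^2$, then (c) holds with $\omega=a/(q\pp\qq)$.

\subsection{A convergent with large denominator}
Suppose that $\qq>N^\varepsilon$, so that $\beta$ is irrational. We work with $r=2$ and
\[
v=(n,m),\qquad P(v)=nm,\qquad u_0=(0,0),\qquad u_\infty=(0,-1),\qquad Y=\qq/4.
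\]
Let $f\coloneqq(\qq,\pp)$, and let $f'$ be the vector given in the same way by the preceding convergent. These two vectors form a basis of $\Z^2$. The numbers $\ell(f)$ and $\ell(f')$ have opposite signs, and $|\ell(f)|<|\ell(f')|<1/\qq$. Let the columns of $U$ be $f',f'+f$ if $\ell(f')>0$, and $f,f-f'$ otherwise. Each column has first coordinate in $[1,2\qq]$ and satisfies $0<\ell<2/\qq$.

Every $(n,m)\in\mathcal B_1$ therefore has $\qq\le n\le\qq^2$ and $-1<\ell(n,m)<0$. In particular $0<|nm|\lesssim\qq^4\le N^{4/5}$. Cramer's rule gives
\begin{equation}\label{cramer}
|U^{-1}(n,m)|\lesssim|n|/Y+Y|\ell(n,m)|\qquad\text{for all }(n,m)\in\R^2.
\end{equation}
Thus (b) holds.

We now locate the major arcs. Let $(q,\rho)$ be a $Q$-approximant to $\xi$, where $\rho=b_0nm+b_1n^2+b_2m^2$. Put $\mathbf e\coloneqq(0,1)$ and $\alpha\coloneqq(1,\beta)$. Then
\[
\tau(\mathbf e)=-b_2,\qquad2\tau(\mathbf e,\alpha)=q\xi-b_0-2b_2\beta,\qquad\tau(\alpha)-2\beta\tau(\mathbf e,\alpha)=b_2\beta^2-b_1.
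\]
By \eqref{approx} and \eqref{cramer}, the frequency $\xi$ is close to $(b_0+2b_2\beta)/q$, and
\begin{equation}\label{relation}
|b_2|\lesssim Q,\qquad|b_2\beta^2-b_1|\lesssim Q/Y^2.
\end{equation}
Put $H\coloneqq Y^{1/(150B)}$.

\smallskip\noindent\textbf{Case 1: There are coprime $k_1,k_2\in\N$ with $k_2\le H$ and $|k_2\beta^2-k_1|\le1/Y$.}
Take $Q=Y^{1/5}$, $R=Q^{1/B}=H^{30}$ and
\[
\Psi(n,m)\coloneqq\big(nm,\ k_1n^2+k_2m^2-k_2\big).
\]
This map vanishes at $u_\infty$, where its Jacobian determinant is $2k_2$. Let $\Delta\coloneqq2k_1k_2\lesssim H^2$. For $p\nmid\Delta$, the algebra $\mathcal A=\F_p[t]/(t^2-k_1/k_2)$ is a product of fields, and in it
\[
(m+nt)^2-1=2t\,\Psi_1(n,m)+k_2^{-1}\Psi_2(n,m).
\]
So $\Psi$ is $\Delta$-regular. Since $R\ge\Delta^{10}$, Proposition~\ref{regular} gives (a). By \eqref{relation}, the integer
\[
b_2k_1-b_1k_2=b_2(k_1-k_2\beta^2)+k_2(b_2\beta^2-b_1)
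\]
is $O(Q/Y)$, and hence zero. Thus $(b_1,b_2)=b(k_1,k_2)$ for some $b\in\Z$, and (c) holds with $\omega=(b_0/q,b/q)$.

\smallskip\noindent\textbf{Case 2: There are no such $k_1,k_2$.}
Take $Q=H^{1/2}$, $R=Q^{1/B}$ and $\Psi=P$. The mean of $e(anm/q)$ is $1/q$ when $\gcd(a,q)=1$, so the constant function $1$ is an $(R,0)$-weight. This is the positivity used in \cite{Yo}. If $b_2$ were nonzero, then by \eqref{relation} the fraction $b_1/b_2$ in lowest terms would put us in Case~1. So $b_2=0$, and then $b_1=0$ by \eqref{relation}. Hence (c) holds with $\omega=b_0/q$. This proves Theorem~\ref{Main}.\qed

\section{Proof of Theorem~\ref{Tri}: Algebraic frequencies}\label{prooftri}
Throughout this section $M$ and $\eta$ are as in Lemma~\ref{detect}, and $N$ is large. Note that $g(n)=F(\alpha)n^2+O(n)$.

\subsection{Sequences without a root}
The Bohr set
\[
A\coloneqq\{a\in M\N:\ \|\lambda_ia/M\|<\eta/(2M)\text{ for }1\le i\le s\}
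\]
has positive density. If $g(n)\in A-A$, then every $\lambda_ig(n)$ is at distance less than $\eta$ from $M\Z$, and Lemma~\ref{detect} produces a root. This proves (i).

\subsection{A basis adapted to the tube}
For $X\ge1$ put $\|v\|_X\coloneqq|v_1|/X+\sum_{i\ge2}|\ell_i(v)|$.

\begin{lemma}\label{frame}
Fix signs $\epsilon_2,\dots,\epsilon_r\in\{\pm1\}$. As $X\to\infty$, there are $U\in\GL_r(\Z)$ and $Y=X^{1/r+o(1)}$ with the following properties. Every $v\in U[1,Y+1]^r$ satisfies $0<v_1<X$ and $0<\epsilon_i\ell_i(v)<1/2$ for $i\geq2$. Moreover $|U^{-1}v|\le YX^{o(1)}\|v\|_X$ for all $v\in\R^r$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. For $r\ge2$, consider the linear map
\[
\Xi(v)\coloneqq X^{1/r}\big(v_1/X,\epsilon_2\ell_2(v),\dots,\epsilon_r\ell_r(v)\big),
\]
which has determinant $\pm1$. Under (A1), Schmidt's theorem \cite{Sch1} states that $\max_i\|n\alpha_i\|\gtrsim_\varepsilon n^{-1/(r-1)-\varepsilon}$ for all $n\in\N$ and $\varepsilon>0$. Comparing $|v_1|$ with $X^{1-1/r}$, we see that every nonzero vector of the lattice $\Xi\Z^r$ has length at least $X^{-o(1)}$. By Minkowski's second theorem, the lattice has a basis of vectors of length $X^{o(1)}$.

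The lattice therefore meets $[H,2H]^r$ for some $H=X^{o(1)}$. Dividing by an integer, we get a primitive vector $f$ whose coordinates are positive and within a factor $2$ of each other. They all have size $X^{o(1)}$. Complete $f$ to a basis of vectors of length $X^{o(1)}$, and add to each of the other vectors a suitable multiple of $f$, again of size $X^{o(1)}$. This gives $U\in\GL_r(\Z)$ such that the entries of $\Xi U$ are positive and at most $H'=X^{o(1)}$. By Cramer's rule the entries of $(\Xi U)^{-1}$ are at most $X^{o(1)}$ in size. Take $Y\coloneqq X^{1/r}/(5rH')$.
\end{proof}

\subsection{The upper bounds}
Let $z$ be a root, chosen nonsingular if possible, and put $\Psi\coloneqq\Phi-z$. Then $\Psi_1=P$. Choose $u_\infty\in\mathcal T$ with $E(u_\infty)=z$, so that
\begin{equation}\label{realpoint}
\Psi(u_\infty)=P(u_\infty)(\lambda_1,\dots,\lambda_s).
\end{equation}
By translating along $\alpha$, we may assume that the first coordinate of $u_\infty$ is positive and exceeds every zero of $g$. Choose signs $\epsilon_i$ such that the open interval between $\ell_i(u_\infty)$ and $\ell_i(u_\infty)+\epsilon_i/2$ lies in $(\theta_i-1,\theta_i)$.

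Apply Lemma~\ref{frame} with $X=N^{1/3}$. Put $Q\coloneqq X^\varepsilon$ and $R\coloneqq Q^{1/B}$, where $\varepsilon<1/(6r)$ is a small positive constant. Every point of $\mathcal B_1$ is of the form $v(n)$ with $n\lesssim X$ and $g(n)\ne0$. So hypothesis (b) of Proposition~\ref{cmethod} holds.

To check (c), let $(q,\rho)$ be a $Q$-approximant to $\xi\in[0,1]$. Then
\[
|\tau(v,v')|\le QX^{o(1)}\|v\|_X\|v'\|_X.
\]
In particular the coefficients of $\tau$, and hence those of $\rho$, are at most $QX^{o(1)}$ in size. Since $\|\alpha\|_X=1/X$, every standard basis vector $\mathbf e$ satisfies
\[
\rho(\mathbf e,\alpha)F(\alpha)-F(\mathbf e,\alpha)\rho(\alpha)=F(\mathbf e,\alpha)\tau(\alpha)-\tau(\mathbf e,\alpha)F(\alpha)=O(QX^{-1+o(1)}).
\]
The left-hand side is a combination of fixed algebraic numbers with integer coefficients of size at most $QX^{o(1)}$. By Liouville's inequality it is either zero or at least $Q^{-O(1)}$ in size. So it is zero if $\varepsilon$ is small.

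This says that $\lambda\coloneqq\rho(\alpha)/F(\alpha)$ lies in $K$ and that $\rho=F_\lambda$. Write $\lambda/q=\sum_i\omega_i\lambda_i$ with $\omega\in\Q^s$. Then $\omega\cdot\Psi$ has quadratic part $\rho/q$. As $\rho$ is integral and the $F_{\lambda_i}$ are fixed linearly independent forms, $\omega$ has denominator $O(q)$. Finally, \eqref{realpoint} gives
\[
\xi P(u_\infty)-\omega\cdot\Psi(u_\infty)=\Big(\xi-\frac\lambda q\Big)P(u_\infty)=\frac{\tau(\alpha)P(u_\infty)}{qF(\alpha)}=O(QX^{-2+o(1)}).
\]
Thus (c) holds.

Hypothesis (a) comes from Lemma~\ref{normal} and Proposition~\ref{regular} if $z$ is nonsingular, and from Proposition~\ref{singular} if $z$ is singular. Proposition~\ref{cmethod} now gives (iii) and the upper bound in (ii).

\subsection{The lower bound}
Assume that $d=1$ and that $z=\Phi(u_0)$ is the only root. Put $\Psi\coloneqq\Phi-z$. After rescaling the isomorphisms in Lemma~\ref{normal}, we have $\Psi(v)=x(v)^2$, where $x$ is an affine map with $x(\Z^r)\subseteq\mathcal O$.

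Let $T$ satisfy \eqref{witness}. For each $h\in S_g(N)$ choose $n$ with $|g(n)|=h$, and put $v_h\coloneqq v(n)$ and $x_h\coloneqq x(v_h)$. Since $P(v_h)\ne0$ and $n\lesssim N^{1/2}$, we have
\begin{equation}\label{normbound}
0<|\Nm x_h|\lesssim N^{s/2}.
\end{equation}

\smallskip\noindent\textbf{Step 1: Averaging over the irrational major arcs.}
Let $\Lambda(t)\coloneqq\max(0,1-|t|/\eta)$, so that $\widehat\Lambda\ge0$ and $\widehat\Lambda(0)=\eta$. For $\omega\in\Q^s$ and $k\in\Z$, Poisson summation gives
\begin{align*}
\phi_\omega(k)&\coloneqq\sum_{H\in\Z^s,\ H_1=k}e(\omega\cdot H)\prod_{i=2}^s\Lambda(H_i-\lambda_ik)\\
&=\sum_{l\in\Z^s,\ l_1=0}\Big(\prod_{i=2}^s\widehat\Lambda(\omega_i+l_i)\Big)\,e\Big(k\sum_{i=1}^s(\omega_i+l_i)\lambda_i\Big).
\end{align*}
The coefficients in the last sum are nonnegative and add up to $\phi_\omega(0)=1$. Hence $a_0+\re\sum_ha_h\phi_\omega(P(v_h))$ is an average of values of $T$ at points of $K$. It is nonnegative, and it is at least $\eta^{s-1}$ when $\omega=0$.

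Now replace $\omega$ by $\omega+j/M$ and average over $j\in\{0,\dots,M-1\}^s$. This restricts the sum over $H$ to $M\Z^s$. By Lemma~\ref{detect} and the uniqueness of the root, the only term that can survive for $k=P(v_h)$ is $H=\Psi(v_h)$. So there are real numbers $b_h$, independent of $\omega$, such that
\[
a_0+\re\sum_hb_he(\omega\cdot\Psi(v_h))\ge0\qquad\text{for all }\omega\in\Q^s,
\]
and the left-hand side is at least $c_1\coloneqq\eta^{s-1}M^{-s}$ when $\omega=0$.

For $f\colon\mathcal O\to\mathbb C$ define
\[
\mathcal U(f)\coloneqq a_0+\re\sum_hb_hf(x_h).
\]
Call $f$ \emph{admissible} if it is a convex combination of functions $\psi(x^2)$, where $\psi$ is an additive character of $\mathcal O$ of finite order. Products of admissible functions are admissible. We have shown that
\begin{equation}\label{Upos}
\mathcal U(f)\ge0\quad\text{for admissible }f,\qquad\mathcal U(1)\ge c_1.
\end{equation}

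\smallskip\noindent\textbf{Step 2: Local admissible functions.}
Put $L\coloneqq C_1\log N/\log\log N$ and $J\coloneqq\lceil\log L\rceil$, where $C_1$ is a large constant. Let $\mathcal P$ be the set of unramified prime ideals $\mathfrak p$ of $\mathcal O$ whose norm is a prime $p\le L$ with $p\equiv3\pmod4$. Then $|\mathcal P|\le L$. Since $K\subset\R$, the extension $K(\sqrt{-1})/K$ is quadratic, and Chebotarev's theorem gives $\sum_{\mathfrak p\in\mathcal P}\log p\sim L/2$. By \eqref{normbound}, if $C_1$ is large then
\begin{equation}\label{nodivide}
\text{no $x_h$ is divisible by }\prod_{\mathfrak p\in\mathcal P}\mathfrak p^J.
\end{equation}

Fix $\mathfrak p\in\mathcal P$, and let $I_j$ be the indicator of $\mathfrak p^j$. It is admissible, being the average of $\psi(x^2)$ over the characters of $\mathcal O/\mathfrak p^{2j}$. For $j\ge1$ identify $\mathcal O/\mathfrak p^{2j-1}$ with $\Z/p^{2j-1}\Z$. The Gauss sum of the Legendre symbol modulo $p$ is $i\sqrt p$, so
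\[
\E_{a\bmod p^{2j-1}}\Big(1\pm\Big(\frac ap\Big)\Big)e\Big(\frac{ax^2}{p^{2j-1}}\Big)=I_j(x)\pm\frac i{\sqrt p}\big(I_{j-1}(x)-I_j(x)\big).
\]
By convexity,
\begin{equation}\label{tilt}
I_j+iy(I_{j-1}-I_j)\quad\text{is admissible for $j\ge1$ and real $|y|\le L^{-1/2}$.}
\end{equation}

\smallskip\noindent\textbf{Step 3: A holomorphic family.}
For $\zeta\in\mathbb C$ define
\[
\pi_j(\zeta)\coloneqq e^{-\zeta}\frac{\zeta^{J-j}}{(J-j)!}\quad(1\le j\le J),\qquad\pi_0\coloneqq1-\sum_{j=1}^J\pi_j,\qquad f_{\mathfrak p,\zeta}\coloneqq\sum_{j=0}^J\pi_j(\zeta)I_j.
\]
For real $t\ge0$, the $\pi_j(t)$ form the distribution of $\max(J-\mathsf N_t,0)$, where $\mathsf N_t$ is a Poisson variable of mean $t$. For $1\le j\le J$, the partial sum $\Pi_j\coloneqq\pi_0+\dots+\pi_{j-1}$ has derivative $\pi_j$. Summation by parts gives
\begin{equation}\label{decomp}
f_{\mathfrak p,\zeta}=\re\pi_0(\zeta)+\sum_{j=1}^J\Big(\re\pi_j(\zeta)\,I_j+i\im\Pi_j(\zeta)\,(I_{j-1}-I_j)\Big).
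\end{equation}
We claim that $f_{\mathfrak p,\zeta}$ is admissible for every $\zeta$ in the region
\[
\mathcal D\coloneqq\big\{t+iy:\ t>0,\ |y|<\tfrac14L^{-1/2}\min(t,1)\big\}.
\]
Let $\zeta=t+iy\in\mathcal D$ and $j\ge1$. On the segment from $t$ to $\zeta$ we have $|\pi_j'/\pi_j|\le1+J/t$, and therefore $\pi_j=\pi_j(t)(1+O(JL^{-1/2}))$ there. It follows that
\[
\re\pi_j(\zeta)\ge\pi_j(t)/2,\qquad|\Pi_j(\zeta)-\Pi_j(t)|\le2|y|\pi_j(t).
\]
Hence $|\im\Pi_j(\zeta)|\le L^{-1/2}\re\pi_j(\zeta)$. Also $\pi_0=\Pi_1$ and $\pi_0(t)\ge\mathbb P(\mathsf N_t=J)=t\pi_1(t)/J\geq2|y|\pi_1(t)$, so $\re\pi_0(\zeta)\ge0$. The claim now follows from \eqref{tilt} and \eqref{decomp}.

\smallskip\noindent\textbf{Step 4: Harnack's inequality.}
The function
\[
\mathcal H(\zeta)\coloneqq\mathcal U\Big(\prod_{\mathfrak p\in\mathcal P}f_{\mathfrak p,\zeta}\Big)
\]
is harmonic on $\mathbb C$, and it is nonnegative on $\mathcal D$ by \eqref{Upos}. Since $f_{\mathfrak p,0}=I_J$, \eqref{nodivide} gives $\mathcal H(0)=a_0$.

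For real $t\ge0$, expand each $I_j$ over the characters of $\mathcal O/\mathfrak p^{2j}$. The coefficient of any character in $f_{\mathfrak p,t}$ is then at most its coefficient in $I_J$ times
\[
\sum_{j=0}^J\pi_j(t)p^{2(J-j)}\le\E\,p^{2\mathsf N_t}\le e^{tL^2}.
\]
Each product of characters contributes a nonnegative amount to $\mathcal H$. With $t_0\coloneqq L^{-3}$ we obtain $\mathcal H(t_0)\le3a_0$.

Next take $t_1\coloneqq10J$. Markov's inequality gives $1-\pi_0(t_1)\le e^J\,\E\,e^{-\mathsf N_{t_1}}\le L^{-5}$. Keeping only the term in which every factor is $I_0=1$, we get
\[
\mathcal H(t_1)\ge c_1(1-L^{-5})^{L}\ge c_1/2.
\]

For $t>0$, the disc with centre $t$ and radius $\frac18L^{-1/2}\min(t,1)$ lies in $\mathcal D$. Harnack's inequality therefore gives
\[
\Big|\frac{d}{dt}\mathcal H(t)\Big|\le\frac{16\sqrt L}{\min(t,1)}\,\mathcal H(t).
\]
Integrating from $t_0$ to $t_1$, we conclude that
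\[
c_1/2\le3a_0\exp\big(16\sqrt L\,(3\log L+10J)\big).
\]
As $\sqrt L\log L\lesssim\sqrt{\log N\log\log N}$, this is the lower bound in (ii). Theorem~\ref{Tri} is proved.\qed

\end{document}
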